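\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\Kc}{\operatorname{Kc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{Kempe equivalence of almost $3$-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feghali proved that the $4$-colorings of a $4$-critical planar graph form a single Kempe class. We prove the same for every $K_5$-minor-free graph that can be made $3$-colorable by deleting one vertex. This fails for two vertices, and it fails for $K_6$. If the graph is planar and has $n$ vertices, then any two $4$-colorings are joined by $2\log_2 n+O(1)$ rounds of simultaneous Kempe changes, which is optimal up to the additive constant. In particular, $O(n\log n)$ Kempe changes suffice.
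\end{abstract}

\section{Introduction}

All colorings in this paper are proper. Given a $k$-coloring of a graph $G$ and two colors $a,b$, each component of the subgraph induced by the vertices colored $a$ or $b$ is a \emph{Kempe chain}. A \emph{$K$-change} exchanges $a$ and $b$ on one such chain. Colorings joined by a sequence of $K$-changes are \emph{$K$-equivalent}, and $\Kc(G,k)$ denotes the number of equivalence classes, or \emph{Kempe classes}, of $k$-colorings of $G$.

With four colors, many $K$-changes can be made at once. A \emph{pairing} is a partition $P$ of the four colors into two pairs. The Kempe chains of these two pairs partition $V(G)$, and a \emph{$P$-round}, or just a \emph{round}, performs the $K$-changes on an arbitrary set of them. So a round recolors each vertex at most once and consists of at most $|V(G)|$ $K$-changes. It amounts to two moves of the zero-temperature Wang--Swendsen--Koteck\'y algorithm~\cite{wsk}. We write $d_G(f,g)$ for the least number of rounds leading from $f$ to $g$.

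Fisk~\cite{fisk} proved that $\Kc(G,4)=1$ for $3$-colorable triangulations of the plane, and Mohar~\cite{mohar} proved it for all $3$-colorable planar graphs. Solving a problem of Mohar, Feghali~\cite{feghali} obtained the same conclusion for \emph{$4$-critical} planar graphs, that is, for the planar graphs that are minimal under taking subgraphs subject to not being $3$-colorable. Some hypothesis is needed, as the triangulations studied by Mohar~\cite{akempic} and Florek~\cite{florek} show. With five colors none is needed: $\Kc(G,5)=1$ for planar graphs by Meyniel~\cite{meyniel}, and for $K_5$-minor-free graphs by Las Vergnas and Meyniel~\cite{lvm}. On the quantitative side, Deschamps, Feghali, Kardo\v{s}, Legrand-Duchesne and Pierron~\cite[Proposition~2.2]{deschamps} joined any two $4$-colorings of an $n$-vertex $3$-colorable planar graph by $O(n^3)$ $K$-changes that recolor each vertex $O(n^2)$ times. For $3$-colorable triangulations their analysis gives $O(n^2)$ $K$-changes. See~\cite{ito} for single-vertex recolorings of such triangulations and~\cite{matsumoto} for other surfaces.

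Call $G$ \emph{almost $3$-colorable} if $G-v$ is $3$-colorable for at least one vertex $v$. This class contains the $3$-colorable graphs, the $4$-critical graphs and, more generally, the $4$-vertex-critical graphs. The proof in~\cite{feghali} depends on being able to choose $v$ of degree at most four. Our first theorem allows any degree, and it replaces the bound $O(n^2)$ on the number of recolorings of a vertex by $O(\log n)$.

\begin{theorem}\label{thm:planar}
Let $G$ be an almost $3$-colorable planar graph on $n$ vertices, and let $f,g$ be $4$-colorings of $G$. Then
\[
d_G(f,g)\le 2\lceil\log_2 n\rceil+24 .
\]
If $G$ is a triangulation, then $d_G(f,g)\le 18$.
\end{theorem}

Thus $O(n\log n)$ $K$-changes always suffice, and $18n$ suffice for triangulations. The freedom in the degree of $v$ also makes it possible to argue by induction across cuts of size three, and so to go beyond planar graphs.

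\begin{theorem}\label{thm:minor}
Let $G$ be an almost $3$-colorable graph with no $K_5$ minor. Then $\Kc(G,4)=1$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:minor} is new even for $3$-colorable graphs. Both theorems are sharp in the following ways.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item For every $n\ge 8$, some $3$-colorable planar graph $G$ on $n$ vertices has $4$-colorings $f,g$ with $d_G(f,g)\ge 2\log_2 n-9$.
\item For every $t\ge1$, some planar graph $G$ on $6t+2$ vertices has $\Kc(G,4)\ge 2^t$, although $G-\{u,v\}$ is $3$-colorable for two vertices $u,v$. These may be required to be adjacent, or to be non-adjacent and on a common face.
\item Some almost $3$-colorable graph $G$ with no $K_6$ minor has $\Kc(G,4)\ge2$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:planar} does not invoke the theorems of Fisk, Mohar or Feghali, but it borrows three ideas. From Mohar~\cite{mohar} we take the device of triangulating a face after a suitable $K$-change. From Feghali~\cite{feghali} we take the idea of recoloring $G-v$ without giving the color of $v$ to any new vertex. From Dvo\v{r}\'ak, Moore, Seifrtov\'a and \v{S}\'amal~\cite{dmss} we take the description of a $3$-coloring together with a $4$-coloring by steps in the triangular lattice; see also the height representation in~\cite{moore}. What we add is that half of the obstructing faces can be repaired in a single round, and that once none is left, nine rounds finish the job.

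\section{Preliminaries}

We start with the basic properties of rounds, which will be used without further reference.

\begin{lemma}\label{lem:round}
Let $f,g$ be $4$-colorings of a graph $G$, and let $P$ be a pairing.
\begin{enumerate}[\upshape (i)]
\item The coloring $g$ arises from $f$ by a $P$-round if and only if $f(x)$ and $g(x)$ lie in the same pair of $P$ for every vertex $x$. In particular, a succession of $P$-rounds is a $P$-round.
\item If $\phi$ is a homomorphism from a graph $H$ to $G$, then $d_H(f\circ\phi,g\circ\phi)\le d_G(f,g)$. This applies when $H$ is a subgraph of $G$, and when $G$ arises from $H$ by identifying non-adjacent vertices.
\item If $g$ arises from $f$ by permuting the colors, then $d_G(f,g)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Kempe chain is connected, so it has exactly two colorings with its two colors. This gives (i), and (i) gives (ii). Every involution of the colors is a round, and every permutation is a product of at most two involutions. This gives (iii).
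\end{proof}

The next two results are needed only for Theorem~\ref{thm:minor}.

\begin{lemma}[Las Vergnas and Meyniel~\cite{lvm}]\label{lem:degenerate}
If every subgraph of $G$ has a vertex of degree less than $k$, then $\Kc(G,k)=1$.
\end{lemma}

\begin{lemma}[Wagner~\cite{wagner}]\label{lem:wagner}
An edge-maximal graph with no $K_5$ minor is planar, or is the Wagner graph (a cubic graph on eight vertices), or has a separating clique on at most three vertices.
\end{lemma}

We now write the edge labels of~\cite{dmss} as complex numbers. Let $\theta=\sqrt{-3}$ and $\omega=(-1+\theta)/2$. The units of the ring $\ZZ[\omega]$ are $\pm1,\pm\omega,\pm\omega^2$. Its quotient by $2$ is the field $\FF_4=\{0,1,\omega,\omega^2\}$. Its quotient by $\theta=\omega(1-\omega)$ is $\ZZ_3$, and there $\omega$ becomes $1$. Whenever we use labels, we identify the four colors with the elements of $\FF_4$. For $a\in\{1,\omega,\omega^2\}$, let $P_a$ be the pairing in which paired colors differ by $a$.

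Let $H$ be a graph with a fixed $3$-coloring $c\colon V(H)\to\ZZ_3$, and let $f$ be a $4$-coloring of $H$. For adjacent $x,y$, choose $\varepsilon\in\{1,-1\}$ representing $c(y)-c(x)$ and $b\in\{1,\omega,\omega^2\}$ representing $f(y)-f(x)$, and define the \emph{label} $\delta_f(x,y)=\varepsilon b\in\ZZ[\omega]$. Then $\delta_f(y,x)=-\delta_f(x,y)$, and
\begin{equation}\label{eq:cong}
\delta_f(x,y)\equiv f(y)-f(x)\pmod 2,\qquad
\delta_f(x,y)\equiv c(y)-c(x)\pmod\theta .
\end{equation}
For a closed walk $W$, let $\sigma_f(W)$ be the sum of the labels along $W$. We say that $W$ has \emph{type $a$} if $\sigma_f(W)=\pm2\theta a$, where $a\in\{1,\omega,\omega^2\}$. Two vertices are \emph{twins} if they agree under both $c$ and $f$, and \emph{compatible} if they differ under both.

\begin{lemma}\label{lem:labels}
The labels have the following properties.
\begin{enumerate}[\upshape (i)]
\item A closed walk of length three has sum zero. A closed walk of length four has sum zero or has one of the three types.
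\item If a closed walk $x_0x_1x_2x_3x_0$ has sum zero, then for some $j\in\{0,1\}$ the vertices $x_j,x_{j+2}$ are twins or are compatible.
\item A $P_a$-round preserves $\re(\delta_f(x,y)/a)$ on every edge $xy$. If it recolors exactly one of $x,y$, then it replaces $\delta_f(x,y)/a$ by its complex conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:cong}, the sum along a closed walk is divisible by the coprime elements $2$ and $\theta$, and hence by $2\theta$. A nonzero multiple of $2\theta$ has modulus $2\sqrt3>3$ if the multiplier is a unit, and modulus at least $6$ otherwise. Labels have modulus one, so (i) follows.

Four unit vectors in the plane with sum zero split into two opposite pairs. If two cyclically consecutive labels in (ii) are opposite, then~\eqref{eq:cong} gives twins. Otherwise the labels are $p,q,-p,-q$ with $q\ne\pm p$. One of $p+q$ and $q-p$ is then a unit, so it is nonzero modulo both $2$ and $\theta$, and~\eqref{eq:cong} gives a compatible pair.

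For (iii), note that $\delta_f(x,y)/a$ equals $\varepsilon$ if $f(x),f(y)$ are paired in $P_a$, and equals $\varepsilon\omega$ or $\varepsilon\omega^2$ otherwise. The round adds $0$ or $a$ to the color of each vertex. So the label changes only when exactly one of $x,y$ is recolored. In that case $f(x),f(y)$ are not paired, and their difference switches between $a\omega$ and $a\omega^2$.
\end{proof}

\section{The proof of Theorem~\ref{thm:planar}}

We begin with the last stage of the recoloring, which does not require planarity.

\begin{lemma}\label{lem:height}
Let $f$ be a $4$-coloring of a graph $G$, let $v\in V(G)$, and let $B$ be a pair of colors with $f(v)\notin B$. Suppose that $h\colon V(G-v)\to\ZZ$ satisfies $|h(x)-h(y)|\in\{1,2\}$ for every edge $xy$ of $G-v$, and that $h(x)$ is odd if and only if $f(x)\in B$. Let $g$ be a $4$-coloring whose color classes are $\{v\}$ and the three residue classes of $h$ modulo $3$. Then $d_G(f,g)\le9$.
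\end{lemma}

\begin{proof}
Name the colors $1,2,3,4$ so that $B=\{1,2\}$ and $f(v)=4$, and put $I=f^{-1}(4)$. Let $\Delta$ be the graph on $\ZZ$ with the edges $\{i,i+1\}$ for all $i$ and $\{i,i+2\}$ for odd $i$. The vertices of $G-I$ on which $h$ is even all have color $3$, so no two of them are adjacent. Hence $h$ is a homomorphism from $G-I$ to $\Delta$. Consider the following $3$-colorings of $\Delta$, each of period $12$.
\[
\begin{array}{c|cccccccccccc}
i\bmod 12&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
g_1(i)&3&1&3&2&3&1&3&2&3&1&3&2\\
g_2(i)&3&1&3&2&1&3&1&2&3&1&3&2\\
g_3(i)&2&1&3&2&1&3&1&2&3&1&2&3\\
g_4(i)&2&1&3&2&1&3&2&1&3&2&1&3
\end{array}
\]
Let $f_j$ be the $4$-coloring of $G$ that equals $g_j\circ h$ outside $I$ and equals $4$ on $I$. Consecutive terms of the sequence $f,f_1,f_2,f_3,f_4$ differ by a round, the pairings being $12|34$, $13|24$, $14|23$ and $12|34$ in this order.

The color classes of $g_4$ are the residue classes modulo $3$, so $g_4\circ h$ is a proper coloring of all of $G-v$. For $j=1,2,3$ in turn, we may therefore use one round to change from $4$ to $j$ the color of every $x\in I\setminus\{v\}$ with $g_4(h(x))=j$. After these seven rounds the color classes are those of $g$, and two more rounds permute the colors.
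\end{proof}

For the rest of this section, fix a plane graph $G$ on $n\ge3$ vertices, a vertex $v$, and a $3$-coloring $c$ of $G-v$. A \emph{frame} is a connected plane supergraph $M$ of $G$, together with an extension of $c$ to a $3$-coloring of $M-v$, such that every face has length three or four and every face incident with $v$ has length three. We allow parallel edges but no loops, and the length of a face is that of its boundary walk. Given a $4$-coloring $f$ of $M$, the labels are defined on $M-v$. In particular, every $4$-face $F$, traversed in some fixed direction, has a sum $\sigma_f(F)$.

\begin{lemma}\label{lem:frame}
Every $4$-coloring $f$ of $G$ extends to a $4$-coloring of a frame in which the number of $4$-faces is less than $4n$.
\end{lemma}

\begin{proof}
Both $c$ and $f$ can be extended to any new vertex that has at most two neighbors other than $v$. Every vertex added below is of this kind.

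First connect the components of $G$ by at most $n-1$ new vertices of degree two. The result is a connected simple plane graph with $n'<2n$ vertices and $e\ge n'-1$ edges. Its face lengths $\ell$ are at least three, and Euler's formula gives
\begin{equation}\label{eq:euler}
\sum(\ell-3)=3n'-6-e<4n .
\end{equation}
Next, for each occurrence $xvy$ of $v$ in a facial walk of this graph, place a new vertex in that corner and join it to $x$, $v$ and $y$. This cuts two triangles off the face and leaves a face of the same length. Afterwards all faces incident with $v$ have length three, and the sum in~\eqref{eq:euler} is unchanged.

As long as there is a face $x_0x_1x_2x_3\cdots$ of length $\ell\ge6$, place a new vertex in it and join it to $x_0$ and $x_3$. This splits the face into faces of lengths $5$ and $\ell-1$. Finally, consider a face of length five. In a coloring of a $5$-cycle every color class has size at most two, so at most two of the five diagonals have equally colored ends. Applying this to $c$ and to $f$, we find a diagonal with compatible ends, and we add it as an edge.

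We now have a frame. A face of length $\ell$ has produced at most $\ell-3$ faces of length four, so~\eqref{eq:euler} gives the bound.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $f$ be a $4$-coloring of a frame $M$, and let $a\in\{1,\omega,\omega^2\}$. There is a frame $M'\supseteq M$ with a $4$-coloring $f'$ such that
\begin{enumerate}[\upshape (i)]
\item the restriction of $f'$ to $M$ arises from $f$ by one round;
\item the $4$-faces of $M'$ are exactly those $4$-faces of $M$ that have, under $f$, one of the two types other than $a$;
\item under $f'$, each of these faces again has one of the two types other than $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a $4$-face $F$ \emph{eligible} if $\re(\sigma_f(F)/a)=0$. By Lemma~\ref{lem:labels}(i), this means that $F$ has sum zero or type $a$. By Lemma~\ref{lem:labels}(iii), a $P_a$-round does not alter the set of eligible faces. We show that after one $P_a$-round, a given eligible face $F=x_0x_1x_2x_3$ can be triangulated so that both colorings extend. The lemma follows by treating the eligible faces one after another, each in the frame built so far, because the restrictions to $M$ of all these $P_a$-rounds combine into a single $P_a$-round.

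\medskip

\textbf{Case 1:} $F$ has sum zero. If two opposite vertices of $F$ are compatible, join them. Otherwise, by Lemma~\ref{lem:labels}(ii), we may assume that $x_0,x_2$ are twins. Consider the six pairs $(s,t)\in\ZZ_3\times\FF_4$ with $s\ne c(x_0)$ and $t\ne f(x_0)$, two of them being adjacent if they differ in both coordinates. They form a $6$-cycle, which contains a walk of positive length from $(c(x_1),f(x_1))$ to $(c(x_3),f(x_3))$. Draw an arc across $F$ from $x_1$ to $x_3$, subdivide it and color it according to this walk, and join each new vertex to $x_0$ and to $x_2$. This triangulates $F$, and both colorings remain proper.

\medskip

\textbf{Case 2:} $F$ has type $a$. The four numbers $\delta_f(x_j,x_{j+1})/a$, with indices modulo $4$, have imaginary parts of modulus at most $\sqrt3/2$, and their sum is $\pm2\sqrt{-3}$. So they all have the same nonzero imaginary part. In particular, no edge of $F$ has its two colors paired in $P_a$. Hence the colors of $x_0,x_2$ lie in one pair $A$ of $P_a$, and those of $x_1,x_3$ lie in the other pair $B$. The four vertices are distinct, since $x_0=x_2$ or $x_1=x_3$ would force sum zero.

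An $x_0x_2$-path colored from $A$ and an $x_1x_3$-path colored from $B$ would be disjoint, which planarity forbids. By symmetry we may assume that the Kempe chain of $A$ containing $x_0$ misses $x_2$. The $K$-change on this chain is a $P_a$-round that recolors $x_0$ and no other vertex of $F$. By Lemma~\ref{lem:labels}(iii), it conjugates two of our four numbers and leaves the other two unchanged. Now $F$ has sum zero, and Case~1 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The theorem is trivial for $n\le2$, so let $G$, $v$ and $c$ be as above. Fix a $4$-coloring $c^*$ of $G$ whose color classes are $\{v\}$ and the classes of $c$. It is enough to prove that every $4$-coloring $f$ satisfies $d_G(f,c^*)\le\lceil\log_2n\rceil+12$, and $d_G(f,c^*)\le9$ if $G$ is a triangulation.

Extend $f$ to a frame by Lemma~\ref{lem:frame}, and apply Lemma~\ref{lem:repair} with $a=1$. From now on, at each stage, every $4$-face has a type and at most two types occur. Applying Lemma~\ref{lem:repair} with the more frequent type at least halves the number of $4$-faces. This number is initially less than $4n$, so it is zero after at most $\lceil\log_2n\rceil+2$ further applications. We obtain a frame $T$ without $4$-faces and a $4$-coloring $f'$ of $T$ whose restriction to $G$ is within $\lceil\log_2n\rceil+3$ rounds of $f$. If $G$ is a triangulation, we simply take $T=G$ and $f'=f$.

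Let $C$ be a cycle of $T-v$. The faces on the side of $C$ not containing $v$ have length three and are not incident with $v$. Adding their sums, with coherent orientations, gives $\sigma_{f'}(C)=0$ by Lemma~\ref{lem:labels}(i). Hence there is a function $h\colon V(T-v)\to\ZZ$ such that, for every edge $xy$ of $T-v$,
\[
h(y)-h(x)=2\re\delta_{f'}(x,y)=
\begin{cases}
2\varepsilon&\text{if $f'(x),f'(y)$ are paired in $P_1$,}\\
-\varepsilon&\text{otherwise,}
\end{cases}
\]
where $\varepsilon\in\{1,-1\}$ represents $c(y)-c(x)$. Let $B$ be the pair of $P_1$ that does not contain $f'(v)$. The parity of $h$ changes along an edge precisely when exactly one end has its color in $B$. Moreover, $h+c$ is constant modulo $3$ on each component of $T-v$. By the Chinese remainder theorem, we can add a constant to $h$ on each component so that $h\equiv-c\pmod3$ and $h(x)$ is odd if and only if $f'(x)\in B$. By Lemma~\ref{lem:height}, nine rounds in $T$ lead from $f'$ to a coloring that extends $c^*$. Restricting them to $G$ completes the proof.
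\end{proof}

\section{The proof of Theorem~\ref{thm:minor}}

The difficulty is that a separating clique given by Lemma~\ref{lem:wagner} need not be a clique of the graph being colored. We therefore have to coordinate the recolorings of its two sides.

Let $S$ be a set of vertices of a graph. The \emph{pattern} of a $4$-coloring is the partition of $S$ into its nonempty color classes. A coloring is \emph{$S$-reachable} from $f$ if it arises from $f$ by a sequence of rounds none of which changes the pattern. A pattern different from that of $f$ is an \emph{exit} of $f$ if it can be produced by one round from a coloring that is $S$-reachable from $f$.

\begin{lemma}\label{lem:glue}
Let $G$ be the union of induced subgraphs $G_1,G_2$, where $S=V(G_1)\cap V(G_2)$ has at most three vertices. Let $f$ be a $4$-coloring of $G$, and let $f_i$ be its restriction to $G_i$.
\begin{enumerate}[\upshape (i)]
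\item If $g$ is a $4$-coloring of $G$ whose restriction to $G_i$ is $S$-reachable from $f_i$ for $i=1,2$, then $g$ is $K$-equivalent to $f$.
\item If $f_1$ and $f_2$ have a common exit $\pi'$, then $f$ is $K$-equivalent to a coloring with pattern $\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. If two colorings of $S$ have the same pattern, and at each vertex their colors lie in the same pair of a pairing $P$, then they differ by a permutation of the colors that maps each pair of $P$ to itself.

(i) By the observation, a round of $G_i$ that preserves the pattern extends to a round of $G$ that acts on $G_{3-i}$ as a permutation of the colors. Carry out the given sequence for $G_1$ in this way, and then a suitably permuted copy of the sequence for $G_2$. After permuting the colors in all of $G$, we reach a coloring that equals $g$ on $G_1$ and equals $\rho\circ g$ on $G_2$, for some permutation $\rho$ fixing every color in $g(S)$. Now $\rho$ is a product of transpositions of colors absent from $S$, and applying such a transposition to $G_2$ alone is a round of $G$.

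(ii) Let $\pi$ be the pattern of $f$. For $i=1,2$, choose a coloring $g_i$ that is $S$-reachable from $f_i$, a pairing $Q_i$, and a coloring $g_i'$ with pattern $\pi'$ that arises from $g_i$ by a $Q_i$-round. Partition $S$ according to which pair of $Q_i$ contains the color of a vertex. The resulting partition $\lambda_i$ is the same for $g_i$ and $g_i'$, so it is a common coarsening of $\pi$ and $\pi'$.

We claim that $\lambda_1=\lambda_2$. Since $\pi\ne\pi'$ and $|S|\le3$, the only common coarsening is $\{S\}$, unless one of $\pi,\pi'$ has three blocks and the other has two. In that case $\lambda_i\ne\{S\}$, because three colors do not fit into one pair, and so $\lambda_i$ is the one of $\pi,\pi'$ with two blocks. This proves the claim.

Thus the bijection $g_2(x)\mapsto g_1(x)$, for $x\in S$, takes two colors to a pair of $Q_1$ exactly when they form a pair of $Q_2$. It therefore extends to a permutation of the colors taking $Q_2$ to $Q_1$. Applying this permutation to $g_2$ and $g_2'$ keeps $g_2$ $S$-reachable from $f_2$, so we may assume that $Q_1=Q_2$ and that $g_1=g_2$ on $S$. By the observation, we may also assume that $g_1'=g_2'$ on $S$. Now $g_1\cup g_2$ is $K$-equivalent to $f$ by (i), and one round turns it into $g_1'\cup g_2'$.
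\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We use the colors $1,2,3,4$, and call a coloring \emph{lean} if at most one vertex has color $4$. A graph is almost $3$-colorable exactly when it has a lean coloring. Let $G$ be a counterexample with as few vertices as possible and, subject to this, as many edges as possible. Let $c$ be a lean coloring of $G$, and let $f$ be a $4$-coloring that is not $K$-equivalent to $c$.

Let $G^+\supseteq G$ be an edge-maximal graph on $V(G)$ with no $K_5$ minor. By Theorem~\ref{thm:planar} and Lemma~\ref{lem:degenerate}, the graph $G^+$ is neither planar nor cubic. By Lemma~\ref{lem:wagner}, it has a separating clique $S$ with $|S|\le3$. Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs whose vertex sets meet in $S$, numbered so that $c$ does not use color $4$ on $G_2-S$. Let $f_i$ be the restriction of $f$ to $G_i$.

Any graph obtained from $G$, $G_1$ or $G_2$ by adding edges inside $S$, or by identifying the vertices of an independent set $Z\subseteq S$, is a minor of $G^+$ and so has no $K_5$ minor. We denote the result of such an identification by $G/Z$ or $G_i/Z$, with parallel edges suppressed.

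\begin{claim}\label{cl:disagree}
If $f'$ is $K$-equivalent to $f$, and $x,y\in S$ are distinct and non-adjacent in $G$, then exactly one of $f'$ and $c$ gives $x$ and $y$ the same color.
\end{claim}

\begin{proof}
Otherwise $f'$ and $c$ are both colorings of $G+xy$, or both colorings of $G/\{x,y\}$. In either graph $c$ is lean. By the choice of $G$, the two colorings are $K$-equivalent there, and hence also in $G$, a contradiction.
\end{proof}

By Claim~\ref{cl:disagree}, all colorings $K$-equivalent to $f$ have the same pattern $\pi$. By Lemma~\ref{lem:glue}(ii), we reach a contradiction as soon as we find a common exit of $f_1$ and $f_2$.

By minimality, $f_i$ is $K$-equivalent to the restriction of $c$ to $G_i$. If $S$ is a clique of $G$, then only one pattern is possible, and Lemma~\ref{lem:glue}(i) shows that $f$ is $K$-equivalent to $c$. So $S$ is not a clique of $G$. By Claim~\ref{cl:disagree} the pattern of $c$ differs from $\pi$, and hence each $f_i$ has an exit. If $S$ contains just one non-adjacent pair, then only two patterns are possible and these exits coincide. Thus $S=\{x,y,z\}$ spans at most one edge of $G$. Up to symmetry, Claim~\ref{cl:disagree} leaves three possibilities:
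\begin{enumerate}[(A)]
\item $S$ is independent, $f$ uses three colors on $S$, and $c$ uses one;
\item $S$ is independent, $f$ uses one color on $S$, and $c$ uses three;
\item $xz$ is the only edge in $S$, and $f(x)=f(y)$ and $c(y)=c(z)$.
\end{enumerate}
Note that a single round cannot pass between a pattern with one block and a pattern with three blocks.

\medskip

\textbf{Case 1:} (A) holds. Every exit of $f_1$ has two blocks, so we may assume that $\pi'=\{\{x,y\},\{z\}\}$ is one. Since $c$ is lean and constant on $S$, it does not use color $4$ on $G_2$. Restrict $c$ to $G_2$ and recolor $z$ with $4$. This gives a lean coloring of $G_2+xz+yz$ with pattern $\pi'$. By minimality, it is $K$-equivalent to $f_2$ in that graph, whose only possible patterns are $\pi$ and $\pi'$. Hence $\pi'$ is an exit of $f_2$ as well.

\medskip

\textbf{Case 2:} (B) or (C) holds. Put $Z=S$ in (B) and $Z=\{x,y\}$ in (C), so that $f$ is a coloring of $G/Z$. Suppose first that $c$ does not use color $4$ outside $Z$. Then we may recolor the vertices of $Z$ with $4$ one at a time, so $c$ is $K$-equivalent to a lean coloring of $G/Z$. By minimality the latter is $K$-equivalent to $f$, a contradiction.

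So $c$ gives color $4$ to a vertex outside $Z$. This vertex is not in $S$, since $c(z)=c(y)$ in (C). Hence $c$ does not use color $4$ on $G_2$. Let $c'$ be obtained by restricting $c$ to $G_2$ and recoloring $Z$ with $4$. This is a lean coloring of $G_2/Z$, and by minimality it is $K$-equivalent to $f_2$ in that graph. Every coloring of $G_2/Z$ has pattern $\pi$ when viewed in $G_2$, so $c'$ is $S$-reachable from $f_2$.

Starting from $c'$, one $K$-change returns any chosen vertex of $Z$ to its color under $c$. In (B), this produces each of the three patterns with two blocks. In (C), choosing $x$ or $y$ produces $\{\{x\},\{y\},\{z\}\}$ or $\{\{x\},\{y,z\}\}$, and these are the only possible patterns other than $\pi$. Either way, every exit of $f_1$ is an exit of $f_2$. This final contradiction proves the theorem.
\end{proof}

\section{The proof of Theorem~\ref{thm:sharp}}

Parts (a) and (b) come from one small graph. Let $L$ have the vertices $u,v,x_1,\dots,x_6$, where $x_i$ is adjacent to $x_j$ if $|i-j|\in\{1,2\}$, the neighbors of $u$ are $x_1,x_2,x_4,x_6$, and the neighbors of $v$ are $x_1,x_3,x_5,x_6$. Figure~\ref{fig:L} shows a plane drawing with $u$ and $v$ on the outer face, together with three assignments of colors. Here $\alpha$ and $\beta$ are $4$-colorings of $L$, and $\gamma$ is a $3$-coloring of $L^-=L-\{x_2x_3,x_4x_5\}$.

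\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=0pt,
 every node/.style={circle,draw,inner sep=1pt,minimum size=17pt}]
\node (x1) at (0,0) {$x_1$};
\node (x2) at (1.6,0.7) {$x_2$};
\node (x3) at (2.2,-0.7) {$x_3$};
\node (x4) at (3.2,0.7) {$x_4$};
\node (x5) at (3.8,-0.7) {$x_5$};
\node (x6) at (5.4,0) {$x_6$};
\node (u) at (2.4,2.2) {$u$};
\node (v) at (3,-2.2) {$v$};
\draw (x1)--(x2) (x1)--(x3) (x2)--(x4) (x3)--(x5) (x4)--(x6) (x5)--(x6)
      (u)--(x1) (u)--(x2) (u)--(x6) (v)--(x1) (v)--(x5) (v)--(x6)
      (u)--(x4) (x4)--(x3) (x3)--(v);
\draw[dashed] (x2)--(x3) (x4)--(x5);
\end{tikzpicture}
\qquad
$\begin{array}{c|cccccccc}
&u&v&x_1&x_2&x_3&x_4&x_5&x_6\\\hline
\alpha&4&3&1&2&4&3&1&2\\
\beta&4&3&1&3&2&1&4&2\\
\gamma&3&3&1&2&2&1&1&2
\end{array}$
\caption{The graph $L$. Deleting the dashed edges gives $L^-$.}\label{fig:L}
\end{figure}

Call a $4$-coloring $f$ of $L$ \emph{locked} if $f(u)=f(x_3)$ and $f(v)=f(x_4)$. Thus $\alpha$ is locked and $\beta$ is not. The name is suggested by Tilley's Kempe-locking configurations~\cite{tilley}, which keep two colors equal where $L$ keeps two colors distinct.

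\begin{lemma}\label{lem:lock}
Every coloring of $L$ that is $K$-equivalent to a locked coloring is locked.
\end{lemma}

\begin{proof}
Let $f$ be locked, say with color $4$ on $u,x_3$ and color $3$ on $v,x_4$. Each other vertex has neighbors of both these colors, so each of the edges $x_1x_2$ and $x_5x_6$ carries the colors $1$ and $2$. The colors $3,4$ induce the path $ux_4x_3v$. Let $j\in\{1,2\}$. The colors $j,4$ induce a connected graph, because each of $x_1,x_2$ is adjacent to both $u$ and $x_3$, and each of $x_5,x_6$ is adjacent to one of them. The colors $j,3$ also induce a connected graph, because each of $x_5,x_6$ is adjacent to both $v$ and $x_4$, and each of $x_1,x_2$ is adjacent to one of them. Hence every $K$-change either transposes two colors in all of $L$ or leaves $u,v,x_3,x_4$ untouched.
\end{proof}

We define graphs $E_k$, each with two \emph{terminals}. The graph $E_0$ consists of two non-adjacent terminals. To obtain $E_{k+1}$, take $L^-$ and two copies of $E_k$. Identify the terminals of one copy with $x_2,x_3$ and those of the other with $x_4,x_5$, and let $u,v$ be the new terminals. By induction, $E_k$ has $6\cdot2^k-4$ vertices and has a plane drawing with both terminals on the outer face. Using $\gamma$, we also see by induction that $E_k$ has a $3$-coloring in which the terminals have the same color.

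Let $\alpha_0$ give different colors to the terminals of $E_0$. Let $\alpha_{k+1}$ and $\beta_{k+1}$ be $4$-colorings of $E_{k+1}$ that agree on $L^-$ with $\alpha$ and $\beta$ respectively, and that agree with $\alpha_k$, up to a permutation of the colors, on each copy of $E_k$. They exist because $\alpha_k$ gives different colors to the terminals.

\begin{lemma}\label{lem:delay}
Every $4$-coloring of $E_k$ within $k$ rounds of $\alpha_k$ gives different colors to the terminals.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Assume it for $k$, and let $\alpha_{k+1}=f_0,f_1,\dots,f_{k+1}$ be colorings of $E_{k+1}$, each arising from the previous one by a (possibly empty) round. By the hypothesis applied to the two copies of $E_k$, each of $f_0,\dots,f_k$ restricts to a proper coloring of $L$. By Lemma~\ref{lem:round}(i), consecutive restrictions differ by a round of $L$. So the restriction of $f_k$ is locked, by Lemma~\ref{lem:lock}, and the path $ux_4x_3v$ of $E_{k+1}$ has only two colors under $f_k$.

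If the last round does not pair these two colors, then the colors of $u$ and $v$ remain in different pairs. If it does pair them, then the path still has only two colors afterwards, and its length is odd. In both cases $f_{k+1}(u)\ne f_{k+1}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Suppose that at most $2k$ rounds lead from $\alpha_{k+1}$ to $\beta_{k+1}$. Every coloring on the way is within $k$ rounds of one of the two ends. By Lemma~\ref{lem:delay}, it restricts to a proper coloring of $L$. Hence $\alpha$ and $\beta$ are $K$-equivalent in $L$, contrary to Lemma~\ref{lem:lock}. So at least $2k+1$ rounds are needed. Given $n\ge8$, take the largest $k$ with $12\cdot2^k-4\le n$, and add isolated vertices to $E_{k+1}$ until it has $n$ vertices. Then $n<2^{k+5}$, and so $2k+1>2\log_2n-9$.

(b) Take $t$ copies of $L$, identify all copies of $u$, and identify all copies of $v$. The resulting graph has a plane drawing with $u,v$ on the outer face, where the edge $uv$ may be added if desired. Coloring each $x_i$ by $i$ modulo $3$ gives a $3$-coloring of the graph without $u,v$. Choosing $\alpha$ or $\beta$ on each copy gives $2^t$ colorings. Any two of them restrict to $\alpha$ and $\beta$ on some copy, so by Lemma~\ref{lem:lock} they are not $K$-equivalent.

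(c) We adapt the well-known example of the triangular prism; see~\cite{fjp}. Take triangles $a_1a_2a_3$ and $b_1b_2b_3$, the three edges $a_ib_i$, and a vertex $v$ adjacent to all six vertices. Deleting $v$ leaves a $3$-colorable planar graph, so this graph is almost $3$-colorable and has no $K_6$ minor. Give $v$ color $4$ and give $a_i$ color $i$. Then give $b_i$ color $i+1$ for all $i$, or color $i-1$ for all $i$, modulo $3$. In both colorings any two colors induce a connected graph, so $K$-changes only permute the colors. The two colorings have different color classes, and hence they are not $K$-equivalent.
\end{proof}

\section{Final remarks}

Mohar~\cite{mohar} proved that $\Kc(G,k)=1$ whenever $G$ is planar and $k>\chi(G)$. Theorem~\ref{thm:minor} extends this to all graphs with no $K_5$ minor. Indeed, it settles $k=4$; bipartite graphs are treated in~\cite{mohar}; the case $k=5$ is in~\cite{lvm}; and Lemma~\ref{lem:degenerate} covers $k\ge6$.

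Theorems~\ref{thm:planar} and~\ref{thm:sharp} determine the worst-case number of rounds up to an additive constant. For the number of individual $K$-changes, we fall short by a logarithmic factor. A linear number can be necessary, even for $4$-critical graphs and for triangulations. To see this, take a cycle whose length $m$ is an odd multiple of three, and add one vertex, or two non-adjacent vertices, joined to all of it. A $K$-change acts on the cycle as a permutation of the colors, or as an exchange of two colors along a subpath. So it alters by at most four the number of vertices of the cycle whose two neighbors on the cycle have the same color. This number is $0$ for the coloring $123\cdots123$ and $m-3$ for $1212\cdots123$. Thus our linear bound for triangulations has the right order, but in general we do not know whether the factor $\log n$ is needed.

\begin{question}
Are any two $4$-colorings of an almost $3$-colorable planar graph on $n$ vertices joined by $O(n)$ $K$-changes?
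\end{question}

The induction in the proof of Theorem~\ref{thm:minor} does not preserve the bound of Theorem~\ref{thm:planar}, which leaves a second problem.

\begin{question}
Are any two $4$-colorings of an almost $3$-colorable $K_5$-minor-free graph on $n$ vertices joined by $O(\log n)$ rounds?
\end{question}

\end{document}
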